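# The bosonic signature operator in time-dependent spacetimes: existence, a scattering formula and the Hadamard property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the mass decomposition of Finster and Much, without auxiliary operators, and show that a uniform bound on solutions implies them. If no charge escapes to infinity, the signature operator has the spectral gap $(-\pi,\pi)$, and its scalar product is determined by canonical in and out states. On asymptotically stationary spacetimes we prove the bosonic mass oscillation property when the first time derivative of the coefficients is integrable. When all time derivatives are integrable, we prove that the bosonic projector state is Hadamard. Counterexamples show that finitely many derivatives do not suffice and that the decay threshold is sharp.

## 1. Introduction

### Previous results

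Finster and Much [FM] construct a signature operator, a complex structure and a state for the Klein–Gordon field by integrating solutions over the mass. Their main result [FM, Theorems 3.5, 3.6] assumes a *bosonic mass oscillation property*, formulated with a family of auxiliary operators. The complex structure further requires the signature operator to have trivial kernel. They verify these hypotheses only in ultrastatic spacetimes.

In [FM, §8] they leave two problems open for time-dependent spacetimes:

1. Find a general method for verifying the mass oscillation property.
2. Decide whether the resulting *bosonic projector state* is Hadamard.

To my knowledge both have remained open. The closest results concern other fields or other states.

- For Dirac fields, both properties are known in Minkowski space with a small decaying external potential [FMR].
- Gérard and Wrochna [GW] prove that the Klein–Gordon in and out vacua are Hadamard on asymptotically *static* spacetimes. They assume bounded geometry and symbol-type decay, $O(|t|^{-\delta-j})$ for the $j$-th time derivative. For asymptotically flat spacetimes see also [AF].
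- Dereziński and Siemssen [DS] construct in and out vacua and Feynman propagators on asymptotically stationary spacetimes.
- The related Sorkin–Johnston states can fail to be Hadamard in slabs [FV] and in de Sitter space [AB].

### What is new

- **Theorem 1** replaces the hypotheses of [FM] by necessary and sufficient ones, on any globally hyperbolic spacetime. The kernel is automatically trivial. Under a no-flux condition it also gives a spectral gap and a scattering formula.
- **Theorem 2** verifies these conditions from a bound on solutions, with no asymptotic structure assumed.
- **Theorem 3** solves both problems on asymptotically stationary spacetimes. It also proves the Hadamard property of the in and out vacua under weaker conditions at infinity than [GW]. It needs no bounded geometry, no bounds on spatial derivatives, no power decay and no static limit.
- **Theorem 4** shows that the answer to the second problem is negative in general.

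Theorems 1 and 2 produce objects defined for almost every mass. In Theorems 3 and 4 they are defined for every mass.

Several tools are borrowed. The parameter $s$ in §3 is the Fock–Schwinger proper time, and the limits (11) are modelled on the asymptotic projections of Davies and Simon [DaS]. Theorem 2 is analogous to the principle that bounded eigenfunctions imply absolutely continuous spectrum [Si]. An in/out average for Dirac fields in de Sitter space appears in [FR].

## 2. Setting and statements

Let $(M,g)$ be smooth and globally hyperbolic, of signature $(+,-,\dots,-)$. Let $P=\Box_g+V$ with $V$ smooth and real; in [FM], $V=\xi R_g$. The parameter $\lambda=m^2$ ranges over a bounded open interval $J$ with $\inf J>0$. Write $G_\lambda$ for the retarded minus the advanced Green operator of $P+\lambda$. We use the standard Cauchy theory [BGP].

Fix a Cauchy temporal function $t$ onto $\mathbb R$, with level sets $\Sigma_t$ and future unit normal $\nu$. Forms are Hermitian and antilinear in the first slot, and we abbreviate $b(u)=b(u,u)$. The charge
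$$q_t(u,v)=i\int_{\Sigma_t}(\bar u\,\nu v-\overline{\nu u}\,v)$$
is related to the symplectic form of [FM] by $\sigma=iq$. For smooth spatially compact $u,v$, Green's formula reads
$$q_{a'}(u,v)-q_a(u,v)=i\int_{a<t<a'}(\bar u\,Pv-\overline{Pu}\,v).\tag{1}$$

We identify such solutions of $(P+\lambda)\phi=0$ with their Cauchy data in $\mathcal D=C_0^\infty(\Sigma_0)^2$, and write $q=q_0$. By (1),
$$\langle f,\phi\rangle_{L^2(M)}=i\,q(G_\lambda f,\phi),\qquad f\in C_0^\infty(M).\tag{2}$$

Let $\mathcal F$ be the space of families of solutions $(\phi_\lambda)$ with data in $C_0^\infty(J\times\Sigma_0)^2$, and put $\mathsf p\phi=\int\phi_\lambda\,d\lambda$. A **mass decomposition** is a measurable family of continuous nonnegative forms $\mu_\lambda$ on $\mathcal D$ such that
$$\|\mathsf p\phi\|_{L^2(M)}^2=2\pi\int_J\mu_\lambda(\phi_\lambda)\,d\lambda<\infty\qquad(\phi\in\mathcal F).\tag{3}$$
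Let $\mathcal H_\lambda$ be the Hilbert space defined by $\mu_\lambda$. In the normalization of [FM], $\langle\cdot|\cdot\rangle_m=\pi\mu_\lambda$, and the signature operator is determined by $\pi\mu_\lambda=-q(\cdot,S_\lambda\cdot)$.

A (quasi-free) **state** is a pair of continuous forms $\Lambda^\pm\ge0$ on $\mathcal D$ with $\Lambda^+-\Lambda^-=q$. Its two-point distributions are $w^\pm(f,f')=\Lambda^\pm(G_\lambda f,G_\lambda f')$. It is **Hadamard** if $\mathrm{WF}'(w^\pm)\subset\mathcal N^\pm\times\mathcal N^\pm$, where $\mathcal N^\pm$ is the set of null covectors $\zeta$ with $\mp\zeta(\nu)>0$.

Let $e$ be a continuous scalar product on $\mathcal D$ for which $q$ is bounded. On the completion write $q=e(\cdot,B\cdot)$, put $B_\pm=\max(\pm B,0)$, and define
$$\ell^\pm[e]=e(\cdot,B_\pm\cdot),\qquad \ell[e]=e(\cdot,|B|\cdot).\tag{4}$$
Then $\ell^\pm[e]$ is a state. This standard construction gives the ground state when $e$ is an energy, and the purification when $e$ is a covariance; see [V].

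The **bosonic projector state** is $\ell^\pm[\mu_\lambda]$. With the sign conventions of [FM], their two-point function is the member $w^-$ of this pair.

### General spacetimes

Consider the following conditions, each required for all $\phi,\psi\in\mathcal F$.

- **(M1)** $\mathsf p\phi\in L^2(M)$.
- **(M2)** $\langle\mathsf p(\lambda\phi),\mathsf p\psi\rangle=\langle\mathsf p\phi,\mathsf p(\lambda\psi)\rangle$.
- **(M3)** $q_t(\mathsf p\phi)\to0$ as $t\to\pm\infty$.

The hypotheses of [FM] imply (M1) and (M2). Since $P\mathsf p\phi=-\mathsf p(\lambda\phi)$, (M1) and (1) show that the two limits in (M3) exist. Condition (M2) says exactly that they are equal. So, given (M1), condition (M3) implies (M2). I do not know whether the converse holds.

**Theorem 1.**

**(a)** *A mass decomposition exists if and only if (M1) and (M2) hold. It is unique for almost every $\lambda$.*

**(b)** *In that case, for a.e. $\lambda$, the form $\mu_\lambda$ is positive definite and $q=\mu_\lambda(R_\lambda\cdot,\cdot)$ for an injective symmetric operator $R_\lambda:\mathcal D\to\mathcal H_\lambda$ with dense range. The signature operator $S_\lambda$, defined as the closure of $-\pi R_\lambda^{-1}$, has trivial kernel. Under the hypotheses of [FM] it equals their operator.*

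**(c)** *Assume (M1) and (M3). For a.e. $\lambda$ there are states $\Lambda^\pm_{\rm in}$ and $\Lambda^\pm_{\rm out}$, independent of the choice of $t$, such that*
$$\mu_\lambda\pm q=\Lambda^\pm_{\rm in}+\Lambda^\pm_{\rm out}.\tag{5}$$
*The operator $S_\lambda$ is self-adjoint and $|S_\lambda|\ge\pi$. Thus the complex structure $i\operatorname{sgn}S_\lambda$ and the projector state exist. The projector state is Hadamard whenever the in and out states are.*

**Theorem 2.** *Suppose that the lapse $g(\nabla t,\nabla t)^{-1/2}$ has a positive lower bound, and that for every $\phi\in\mathcal F$*
$$\sup_t\int_J\int_{\Sigma_t}\big(|\phi_\lambda|^2+|\nu\phi_\lambda|^2\big)\,d\lambda<\infty.\tag{6}$$
*Then (M1), (M2) and (M3) hold.*

### Asymptotically stationary spacetimes

Let $M=\mathbb R\times\Sigma$ and
$$g=N^2dt^2-h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).$$
Let $dx$ and $\rho\,dx$ be the volume measures of $h_0$ and $h_t$. We use Cauchy data $\Phi=(u,\varpi)$ with $\varpi=\rho\,\nu u$. The energy norm and the energy are
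$$\|\Phi\|^2=\int\big(|u|^2+|du|_{h_0}^2+|\varpi|^2\big)dx,$$
$$e_{t,\lambda}(\Phi)=\int\Big(\frac N\rho|\varpi|^2+2\operatorname{Re}(\bar\varpi\,\beta^i\partial_iu)+N\rho\big(|du|^2_{h_t}+(V+\lambda)|u|^2\big)\Big)dx.$$

For $1\le k\le\infty$, hypothesis **(H$_k$)** consists of three conditions.

1. The metric $h_0$ is complete. There are constants $C$ and $\vartheta<1$ with
$$C^{-1}h_0\le h_t\le Ch_0,\quad C^{-1}\le N\le C,\quad |V|\le C,\quad|\beta|_{h_t}\le\vartheta N.$$
2. There are $c,t_0>0$ with $e_{t,\lambda}\ge c\|\cdot\|^2$ for $|t|\ge t_0$ and $\lambda\in J$. This holds if $V+\lambda$ has a positive lower bound there.
3. For every integer $1\le j\le k$,
$$\gamma_j(t):=\sup_\Sigma\big(|\partial_t^jN|+|\partial_t^j\beta|_{h_0}+|\partial_t^jh|_{h_0}+|\partial_t^jV|\big)\in L^1(\mathbb R).$$

Condition 1 makes the slices Cauchy surfaces and $\partial_t$ timelike. Let $U_\lambda(t)$ be the Cauchy evolution from time $0$ to time $t$.

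**Theorem 3.**

**(a)** *Under (H$_1$), conditions (M1)–(M3) hold, and so does the bosonic mass oscillation property of [FM, Definition 3.4]. The asymptotic energies*
$$e_\lambda^{\rm out/in}(\Phi)=\lim_{t\to\pm\infty}e_{t,\lambda}(U_\lambda(t)\Phi)$$
*exist. The states of Theorem 1(c) are their ground states $\ell^\pm[e_\lambda^{\rm out/in}]$, which depend continuously on $\lambda$. For every $\lambda\in J$, we have $\mathcal H_\lambda=H^{1/2}\oplus H^{-1/2}$ with equivalent norms, and*
$$S_\lambda=-\tfrac\pi2\,(C_{\rm in}+C_{\rm out}).\tag{7}$$
*Here $C_{\rm in/out}$ is the sign of the asymptotic frequency, that is, $\operatorname{sgn}B$ for $e=e_\lambda^{\rm in/out}$.*

**(b)** *Under (H$_\infty$), the in state, the out state and the bosonic projector state are Hadamard for every $\lambda\in J$.*

**Theorem 4.** *Fix an integer $k\ge1$ and $m_0>0$, and let $V=0$. There are smooth metrics $g_1,g_2$ on $\mathbb R\times\mathbb T^3$, flat for $t\le0$, which satisfy (H$_k$) for every $J$. Both therefore have the bosonic mass oscillation property. Moreover:*

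**(a)** *For $g_1$, the projector state is not Hadamard for any $m>0$.*

**(b)** *For $g_2$, it is not Hadamard at $m=m_0$, although $g_2-g_{\rm flat}$ and all its derivatives are $O(t^{-1}(\log t)^{-1+\varepsilon})$ for every $\varepsilon>0$.*

By Theorem 3(b), the exponent $-1+\varepsilon$ cannot be replaced by $-1-\varepsilon$.

## 3. Proofs of Theorems 1 and 2

### 3.1 The flux identity

For $\phi\in\mathcal F$ put $u_s=\mathsf p(e^{is\lambda}\phi)$. Then $Pu_s=i\partial_su_s$. On any slab, the $u_s$ are supported in a fixed compact set and decay rapidly in $s$, with all derivatives. By (1),
$$\frac d{ds}\|u_s\|^2_{L^2(a<t<a')}=q_a(u_s)-q_{a'}(u_s),\qquad\lim_{s\to\pm\infty}\|u_s\|_{L^2(a<t<a')}=0.\tag{8}$$
Let $l$ be $q_a$ or any continuous nonnegative form on Cauchy data on $\Sigma_a$. Plancherel's theorem gives
$$\int_{\mathbb R}l(u_s)\,ds=2\pi\int_Jl(\phi_\lambda)\,d\lambda.\tag{9}$$

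**Proof of Theorem 2.** Put $l_a(u)=\int_{\Sigma_a}(|u|^2+|\nu u|^2)$, so that $|q_a(u)|\le l_a(u)$. Integrating (8) over $s<0$ and using (9), we get
$$\|\mathsf p\phi\|^2_{L^2(a<t<a')}\le2\pi\int_J(l_a+l_{a'})(\phi_\lambda)\,d\lambda.$$
By (6), this proves (M1).

The lapse bound now gives $\int\|\mathsf p\phi\|^2_{L^2(\Sigma_t)}dt<\infty$. Hence $\|\mathsf p\phi\|_{L^2(\Sigma_t)}\to0$ along sequences $t\to\pm\infty$. Also $\|\nu\,\mathsf p\phi\|_{L^2(\Sigma_t)}$ is bounded, by (6) and Cauchy–Schwarz. So the limits in (M3) vanish, and (M2) follows. ∎

**Example.** Let $g=dt^2-a(t)^2h$, with $(\Sigma,h)$ complete of dimension $d$, and let $V=V(t)$. Put $W=V-a^{-d/2}(a^{d/2})''$. Suppose that $t\dot a\ge0$ for large $|t|$, that $\dot a/a$ is bounded, that $\dot W\in L^1$, and that $\inf J+W(\pm\infty)>0$.

For $v=a^{d/2}\phi_\lambda$, Gronwall's inequality bounds
$$\int\big(|\dot v|^2+a^{-2}|dv|_h^2+(\lambda+W)|v|^2\big)\,d\mathrm{vol}_h$$
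uniformly in $t$, so (6) holds. This covers power-law expansion. It also covers de Sitter space, $a=\cosh t$, with constant $V$ and $m^2+V>d^2/4$.

### 3.2 Disintegration

The first lemma is the usual Gelfand–Maurin argument.

**Lemma 5.** *Let $\iota:\mathcal D\to\int^\oplus\mathcal K_\lambda\,d\lambda$ be continuous and linear, with separable fibres. Then $(\iota\Phi)(\lambda)=\iota_\lambda\Phi$ for continuous maps $\iota_\lambda:\mathcal D\to\mathcal K_\lambda$, unique a.e. On data supported in a fixed compact set, $\|\iota_\lambda\Phi\|\le c(\lambda)\|\Phi\|_{H^k}$ for some $k$ and some $c\in L^2$.*

*Proof.* On such data, $\iota$ is bounded in some Sobolev norm. It is therefore Hilbert–Schmidt for a higher norm $H^k$. With an orthonormal basis $(\Phi_j)$, set
$$\iota_\lambda\Phi=\sum_j(\Phi_j,\Phi)_{H^k}(\iota\Phi_j)(\lambda),\qquad c(\lambda)^2=\sum_j\|(\iota\Phi_j)(\lambda)\|^2.$$
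Separability gives uniqueness. The maps therefore glue along a compact exhaustion of $\Sigma_0$. ∎

Assume (M1) and (M2). By the closed graph theorem, $\mathsf p:\mathcal F\to L^2(M)$ is continuous. Hence $s\mapsto u_s$ is smooth in $L^2(M)$, and (M2) gives $\frac d{ds}\|u_s\|^2=0$.

**Lemma 6.** *Assume (M1) and (M2). Let $b$ be a form on $\mathcal F$ with $0\le b(\phi)\le\|\mathsf p\phi\|^2$ and $b(e^{is\lambda}\phi)=b(\phi)$. Then $b(\phi)=\int b_\lambda(\phi_\lambda)\,d\lambda$ for continuous nonnegative forms $b_\lambda$ on $\mathcal D$, unique a.e.*

*Proof.* Multiplication by $e^{is\lambda}$ induces a strongly continuous unitary group on the separable Hilbert space defined by $b$. Let $X$ be its generator. By Fourier inversion, $f(X)\phi=f\phi$ for $f\in C_0^\infty(\mathbb R)$.

We claim that $X$ has purely absolutely continuous spectrum. By domination it suffices to treat $b=\|\mathsf p\,\cdot\|^2$. The spectral measure $\varrho$ of $\phi$ then satisfies $\|\mathsf p(f\phi)\|^2=\int|f|^2d\varrho$.

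Let $Z$ be a compact Lebesgue null set, and choose test functions $0\le f_j\le1$ converging pointwise to $1_Z$. The sequence $\mathsf p(f_j\phi)$ is Cauchy in $L^2(M)$ and tends to zero pointwise. Hence $\varrho(Z)=0$, which proves the claim.

The Hilbert space therefore embeds isometrically in $L^2(\mathbb R;\ell^2)$, with $X$ acting as multiplication by $\lambda$. Take $J'\Subset J$ and $\chi\in C_0^\infty(J)$ equal to $1$ on $J'$. Apply Lemma 5 to the map sending $\Phi$ to the image of $\chi\Phi$, restricted to $J'$. Set $b_\lambda(\Phi)=\|\iota_\lambda\Phi\|^2$.

The required formula holds for finite sums $\sum f_j(\lambda)\Phi_j$ with $f_j\in C_0^\infty(J')$. By density and the bound in Lemma 5, it holds for all families supported in $J'$. Testing on $f\Phi$, with $\Phi$ in a countable dense set, proves uniqueness. Finally, exhaust $J$ by such intervals $J'$. ∎

**Proof of Theorem 1(a).** Necessity follows from (3) by polarization. Sufficiency and uniqueness follow from Lemma 6 with $b=\|\mathsf p\,\cdot\|^2$. ∎

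**Proof of Theorem 1(b).** The space $\mathcal F$ is dense in $\mathcal H=\int_J^\oplus\mathcal H_\lambda\,d\lambda$, and $(2\pi)^{-1/2}\mathsf p$ extends to an isometry on $\mathcal H$.

Choose $v_\Phi\in C_0^\infty(M)$ with Cauchy data $\Phi$, depending linearly and continuously on $\Phi$. By (3), $\|P\mathsf p\phi\|\le(\sup J)\|\mathsf p\phi\|$. So (1), applied on $\{t<0\}$, gives
$$\Big|\int q(\Phi,\phi_\lambda)\,d\lambda\Big|=|q_0(v_\Phi,\mathsf p\phi)|\le C\big(\|v_\Phi\|+\|Pv_\Phi\|\big)\|\phi\|_{\mathcal H}.$$
The Riesz theorem and Lemma 5 yield $R_\lambda$ with $q(\Phi,\Psi)=\mu_\lambda(R_\lambda\Phi,\Psi)$ for a.e. $\lambda$ and all $\Phi,\Psi$. Since $q$ is Hermitian and nondegenerate on $\mathcal D$, the form $\mu_\lambda$ is definite and $R_\lambda$ is symmetric and injective.

By (2),
$$\langle f,\mathsf p\phi\rangle=i\int\mu_\lambda(R_\lambda G_\lambda f,\phi_\lambda)\,d\lambda.$$
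The bound in Lemma 5 extends this identity to all $\phi\in\mathcal H$. If $\phi_\lambda\perp R_\lambda\mathcal D$ a.e., then $\mathsf p\phi=0$ and so $\phi=0$. The spaces $(R_\lambda\mathcal D)^\perp$ form a measurable field, so they vanish a.e.

Thus $-\pi R_\lambda^{-1}$ is densely defined and symmetric. Its range is dense, so its closure is injective. Under the hypotheses of [FM], their bounded symmetric operator $\mathscr S_m$ satisfies $\pi\mu_\lambda(\Phi,\Psi)=-\mu_\lambda(R_\lambda\Phi,\mathscr S_m\Psi)$. It therefore extends $-\pi R_\lambda^{-1}$ and equals $S_\lambda$. ∎

### 3.3 The in and out states

We use three standard facts [R, G].

- $\mathrm{WF}'(G_\lambda)\subset(\mathcal N^+\times\mathcal N^+)\cup(\mathcal N^-\times\mathcal N^-)$.
- A state that is Hadamard near a Cauchy surface is Hadamard.
- The two-point distributions of two Hadamard states differ by a smooth function.

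The next lemma is a form of the criterion in [SVW].

**Lemma 7.** *Fix $a\in\mathbb R$. A state is Hadamard if and only if, for each $(x_0,\zeta_0)\in\mathcal N^\mp$ with $t(x_0)>a$, there is a cutoff $\chi$ in a chart, with $\chi(x_0)\ne0$, such that*
$$\Lambda^\pm\big(G_\lambda(\chi e^{i\zeta\cdot x})\big)=O(|\zeta|^{-\infty})$$
*in a conic neighbourhood of $\zeta_0$. In particular, a state is Hadamard if $\Lambda^\pm\le\Lambda_1^\pm$ for some Hadamard state $\Lambda_1^\pm$.*

*Proof.* Necessity follows from the definition of the wave front set.

Conversely, work over $\{t>a\}$. The Cauchy–Schwarz inequality for $w^\pm$ excludes $\mathcal N^\mp$ from both entries of $\mathrm{WF}'(w^\pm)$. Since $w^\pm$ is a bisolution, both entries lie in $\mathcal N^\pm\cup\{0\}$. So the wave front sets of $w^+$ and $w^-$ are disjoint. As $w^+-w^-=-iG_\lambda$, both lie in $\mathrm{WF}'(G_\lambda)$, which excludes zero entries. The state is thus Hadamard on $\{t>a\}$, and hence everywhere. ∎

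**Proof of Theorem 1(c).** By (M3) and (8),
$$\frac d{ds}\|u_s\|^2_{L^2(t>a)}=q_a(u_s)=-\frac d{ds}\|u_s\|^2_{L^2(t<a)}.\tag{10}$$
The function $q_a(u_s)$ is integrable in $s$, so we can define
$$b^\pm_{\rm out}(\phi)=\lim_{s\to\pm\infty}\|u_s\|^2_{L^2(t>a)},\qquad b^\pm_{\rm in}(\phi)=\lim_{s\to\mp\infty}\|u_s\|^2_{L^2(t<a)}.\tag{11}$$
These limits do not depend on the Cauchy surface, because the region between two Cauchy surfaces meets the common support of the $u_s$ in a relatively compact set.

The forms (11) satisfy the hypotheses of Lemma 6. Denote their densities by $2\pi\Lambda^\pm_{\rm out}$ and $2\pi\Lambda^\pm_{\rm in}$. Integrating (10) and using (9) gives
$$\Lambda^+_{\rm out}-\Lambda^-_{\rm out}=q=\Lambda^+_{\rm in}-\Lambda^-_{\rm in}.$$
Since $\|u_s\|$ is constant, letting $s\to+\infty$ gives $\mu_\lambda=\Lambda^+_{\rm out}+\Lambda^-_{\rm in}$. This proves (5).

It follows that $-\mu_\lambda\le q\le\mu_\lambda$. So $R_\lambda$ extends to a self-adjoint contraction, which is injective because its range is dense. Hence $S_\lambda$ is self-adjoint and $|S_\lambda|\ge\pi$.

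Finally, $\max(\pm x,0)\le\frac12(1\pm x)$ on $[-1,1]$. Therefore
$$\ell^\pm[\mu_\lambda]\le\tfrac12(\mu_\lambda\pm q)=\tfrac12(\Lambda^\pm_{\rm in}+\Lambda^\pm_{\rm out}),\tag{12}$$
and Lemma 7 gives the last assertion. ∎

## 4. Proof of Theorem 3(a)

Let $\mathcal E$ be the completion of $\mathcal D$ in the energy norm, and let $(\cdot,\cdot)$ be the scalar product of $L^2(\Sigma,dx)^2$. We suppress $\lambda$ where possible and write
$$q=(\cdot,Q\cdot),\qquad Q=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad e_t=(\cdot,E_t\cdot),\qquad L=iQ\partial_t-E_t.$$
Here $E_t$ is a formally symmetric matrix of differential operators. If $\Phi(t)$ is the Cauchy data of a function $u$, then $L\Phi=(-N\rho(P+\lambda)u,0)$.

**Step 1: energy bounds.** If $L\Phi=0$, then $\operatorname{Re}(\dot\Phi,E_t\Phi)=0$. Hence
$$\frac d{dt}e_t(\Phi(t))=\dot e_t(\Phi(t))=O\big(\gamma_1(t)\|\Phi(t)\|^2\big).$$
Apply Gronwall's inequality to $e_t$ for $|t|\ge t_0$. For $|t|\le t_0$, apply it to $e_t+C\|u\|_{L^2}^2$, which is coercive for large $C$. This shows that $U_\lambda(t)$ and its inverse are bounded on $\mathcal E$, uniformly in $t$ and $\lambda$.

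Theorem 2 now gives (M1)–(M3). Moreover, $e_{t,\lambda}(U_\lambda(t)\,\cdot)$ converges in norm as $t\to\pm\infty$, uniformly in $\lambda$. The limits $e_\lambda^{\rm out/in}$ are uniformly equivalent to $\|\cdot\|^2$.

**Step 2: properties of (4).** Consider forms $e$ with $C^{-1}\|\cdot\|^2\le e\le C\|\cdot\|^2$, for a fixed $C$. Represent $e$ and $q$ by bounded operators $\mathsf E$ and $\mathsf Q$ on $\mathcal E$.

(i) *The map $e\mapsto\ell^\pm[e]$ is uniformly norm continuous.* Indeed, $\ell^\pm[e]$ is represented by $\mathsf E^{1/2}(\mathsf E^{-1/2}\mathsf Q\mathsf E^{-1/2})_\pm\mathsf E^{1/2}$.

(ii) *If $U$ is bounded, invertible and preserves $q$, then $\ell^\pm[e(U\cdot)]=\ell^\pm[e](U\cdot)$.* This holds because $B$ is replaced by $U^{-1}BU$.

(iii) *The form $\ell[e]$ is uniformly equivalent to*
$$\ell_0(\Phi):=\|(1-\Delta)^{1/4}u\|_{L^2}^2+\|(1-\Delta)^{-1/4}\varpi\|_{L^2}^2,\qquad\Delta=\Delta_{h_0}.$$
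Indeed, $\ell[e]$ is represented by the operator geometric mean of $\mathsf E$ and $\mathsf Q\mathsf E^{-1}\mathsf Q$. This mean is homogeneous and monotone in both arguments [KA], and direct calculation gives $\ell[\|\cdot\|^2]=\ell_0$. We take $\ell_0$ as the squared norm of $H^{1/2}\oplus H^{-1/2}$.

(iv) *A state with $\Lambda^-\le\ell^-[e]$ equals $\ell^\pm[e]$.* The form $d=\ell^-[e]-\Lambda^-=\ell^+[e]-\Lambda^+$ satisfies $0\le d\le\ell^\pm[e]$. It extends to $\mathcal E$ and vanishes on both spectral subspaces $\{B\ge0\}$ and $\{B<0\}$. By Cauchy–Schwarz, $d=0$.

By (i) and (ii),
$$\ell^\pm[e_\lambda^{\rm out}](\Phi)=\lim_{a\to\infty}\ell^\pm[e_{a,\lambda}](U_\lambda(a)\Phi),\tag{13}$$
uniformly for $\lambda\in J$ and $\|\Phi\|\le1$. In particular, $\ell^\pm[e_\lambda^{\rm out}](\phi_\lambda)$ is continuous in $\lambda$ for every $\phi\in\mathcal F$.

**Step 3: identification of the states.** Fix $\lambda_0\in J$. For $a\ge t_0$ put $l_a=\ell^-[e_{a,\lambda_0}]$, regarded as a form on data on $\Sigma_a$. Then $l_a\ge0$ and $l_a\ge-q_a$. By (10) and (9),
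$$b^-_{\rm out}(\phi)=\|u_0\|^2_{L^2(t>a)}-\int_{-\infty}^0q_a(u_s)\,ds\le\|u_0\|^2_{L^2(t>a)}+2\pi\int l_a(U_\lambda(a)\phi_\lambda)\,d\lambda.$$

Take $\phi_\lambda=f(\lambda)\Phi$, with $f$ supported in $|\lambda-\lambda_0|<\delta$. By (i), replacing $l_a$ by $\ell^-[e_{a,\lambda}]$ changes the integrand by at most $\varepsilon(\delta)|f|^2\|\Phi\|^2$. Here $\varepsilon(\delta)\to0$ as $\delta\to0$, uniformly in $a$ and $\lambda_0$. Letting $a\to\infty$ and using (13), we obtain
$$\int|f|^2\Lambda^-_{{\rm out},\lambda}(\Phi)\,d\lambda\le\int|f|^2\Big(\ell^-[e_\lambda^{\rm out}](\Phi)+\varepsilon(\delta)\|\Phi\|^2\Big)d\lambda.$$

Cover $J$ by such intervals, let $\delta\to0$, and let $\Phi$ run through a countable dense set. This gives $\Lambda^-_{{\rm out},\lambda}\le\ell^-[e_\lambda^{\rm out}]$ for a.e. $\lambda$. By (iv), the two states coincide.

The same argument identifies the in state, starting from
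$$b^-_{\rm in}(\phi)=\|u_0\|^2_{L^2(t<a)}-\int_0^\infty q_a(u_s)\,ds.$$
From now on we use the continuous versions. Thus (5) and (12) hold for every $\lambda$, and
$$\mu_\lambda=\tfrac12\big(\ell[e^{\rm in}_\lambda]+\ell[e^{\rm out}_\lambda]\big).$$
By (iii), $\mu_\lambda$ is uniformly equivalent to $\ell_0$. The operator $\operatorname{sgn}B$ is bounded for $\ell[e]$, and $\ell[e]=q(\cdot,\operatorname{sgn}B\,\cdot)$. Since $q$ is nondegenerate on $H^{1/2}\oplus H^{-1/2}$, formula (7) follows.

**Step 4: auxiliary operators.** Choose an even function $\kappa\ge0$, not identically zero, with $\hat\kappa\in C_0^\infty(\mathbb R)$. The functions $f_\pm=\kappa*(1+x^2)^{\pm1/2}$ are even, comparable to $(1+x^2)^{\pm1/2}$, and have compactly supported Fourier transforms.

By finite propagation speed on the complete manifold $\Sigma$ [CGT], the operators $f_\pm(\sqrt{-\Delta})$ preserve $C_0^\infty(\Sigma)$. Define an operator on $\mathcal D$, independent of the mass, by
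$$A(u,\varpi)=\big(-if_-(\sqrt{-\Delta})\varpi,\ if_+(\sqrt{-\Delta})u\big).$$
The form $i\sigma(\Phi,A\Phi)=(u,f_+u)+(\varpi,f_-\varpi)$ is equivalent to $\ell_0$, and it is continuous in the mass along families in $\mathcal F$. Also
$$|\sigma(A\Phi,A\Phi)|\le\ell_0(A\Phi)\le C\ell_0(\Phi).$$
These are the three conditions of [FM, Definition 3.1].

By (3), multiplication by $m$ is symmetric, and the spacetime norm is equivalent to the integrated auxiliary norm. These are the two conditions of [FM, Definition 3.4]. ∎

## 5. Proof of Theorem 3(b)

Fix $\lambda$. By (12), Lemma 7 and time reversal, it suffices to treat the out state. We commute the equation with a cutoff to negative time frequencies. The commutator is smoothing in time, so only time derivatives of the coefficients enter.

Let $\|F\|_*=\sup_{\|W\|\le1}|(W,F)|$ be the dual energy norm. Under (H$_\infty$), each $\gamma_j$ is bounded as well as integrable, since $\gamma_j\le C\|\gamma_{j+1}\|_{L^1}$. Hence, for $j\ge1$,
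$$\|E_t^{(j)}\Phi\|_*\le C_j\Gamma_j(t)\|\Phi\|,\qquad\Gamma_j:=\gamma_1+\dots+\gamma_j\in L^1\cap L^\infty.\tag{14}$$

For $F\in C_0^\infty(M)^2$, the equation $LY=F$ has smooth, spatially compact retarded and advanced solutions. Indeed, eliminating $\varpi$ reduces it to an inhomogeneous Klein–Gordon equation.

**Lemma 8.** *Let $Y$ be smooth and spatially compact, with $LY=F$, and let $t_1\ge t_0$. Put*
$$[F]_k=\sum_{j\le k}\Big(\sup_t\|F^{(j)}\|_*+\int\|F^{(j+1)}\|_*\,dt\Big).$$
*Then, with $C_k$ independent of $t_1$,*
$$\sup_{t\ge t_0}\|Y^{(k)}(t)\|\le C_k\Big([F]_k+\sum_{j\le k}\|Y^{(j)}(t_1)\|\Big).$$

*Proof.* We use induction on $k$. Let $D>0$ be any upper bound for the bracket on the right. The function $Z=Y^{(k)}$ satisfies
$$LZ=F_k:=F^{(k)}+\sum_{j=1}^k\binom kjE^{(j)}Y^{(k-j)}.$$
By (14) and the induction hypothesis, on $t\ge t_0$ we have
$$\|F_k\|_*\le CD,\qquad\|\dot F_k\|_*\le C\gamma_1\|Z\|+D\psi(t),$$
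where $\psi\ge0$ and $\int\psi\le C$.

Since $\operatorname{Re}(\dot Z,E_tZ+F_k)=\operatorname{Re}(\dot Z,iQ\dot Z)=0$,
$$\frac d{dt}\big(e_t(Z)+2\operatorname{Re}(Z,F_k)\big)=\dot e_t(Z)+2\operatorname{Re}(Z,\dot F_k).$$
For large $C'$, the quantity $I=e_t(Z)+2\operatorname{Re}(Z,F_k)+C'D^2$ is comparable to $\|Z\|^2+D^2$. It satisfies $|\dot I|\le C(\gamma_1+\psi)I$. Gronwall's inequality completes the proof. ∎

**Step 1: the frequency cutoff.** Choose a real even $\eta\in C_0^\infty((-1,1))$ with $\eta(0)=1$ and $\hat\eta\ge0$. Define
$$\Theta Y(t)=\frac12Y(t)+\frac i{2\pi}\,\mathrm{p.v.}\!\int\frac{\eta(r)}r\,Y(t-r)\,dr.$$
Then $\Theta e^{-i\tau t}=\theta(\tau)e^{-i\tau t}$, where $\theta(\tau)=\frac1{2\pi}\int_\tau^\infty\hat\eta$. Thus $\theta\ge\frac12$ on $(-\infty,0]$, and $\theta$ decays rapidly at $+\infty$.

We have $L\Theta Y=\Theta LY+\int K(t,t')Y(t')\,dt'$, where
$$K(t,t')=\frac i{2\pi}\eta(t-t')\frac{E_{t'}-E_t}{t-t'}=-\frac i{2\pi}\eta(t-t')\int_0^1\dot E_{t'+r(t-t')}\,dr.$$
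This kernel is smooth in $(t,t')$. By (14) and Fubini's theorem, for every $j\ge0$,
$$t'\mapsto\int\|\partial_{t'}^jK(t,t')\|_{\mathcal E\to\mathcal E^*}\,dt\quad\text{belongs to }L^1\cap L^\infty.\tag{15}$$

**Step 2: an estimate uniform in time.** Let $f=\chi e^{-i\tau t+i\xi\cdot x}$, with $\tau\ge1$ and $\chi$ a cutoff in a product chart contained in $\{t>t_0+1\}$. Put $F=(-N\rho f,0)$, and let $Y$ be the retarded solution of $LY=F$. At late times, $Y$ is the Cauchy data of $G_\lambda f$.

Write $F=e^{-i\tau t}F_0$. Every time derivative of $F_0$ is bounded in $\|\cdot\|_*$, uniformly in $\xi$. Lemma 8 and the decay of $\theta$ give
$$\sup_t\|Y(t)\|\le C\tau,\qquad\int\|\Theta F\|_*\,dt\le C_k\tau^{-k}.\tag{16}$$

We claim that
$$|q(W_0,\Theta Y(T))|\le C_k\tau^{-k}\|W_0\|\qquad(W_0\in\mathcal E,\ T\ge t_0),\tag{17}$$
with $C_k$ independent of $T$ and $\xi$.

By density we may take $W_0\in\mathcal D$ with $\|W_0\|\le1$. Let $W$ solve $LW=0$ with $W(T)=W_0$. By §4, $\sup_t\|W(t)\|\le C$. Since $\Theta Y(t_0)=0$,
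$$i\,q(W_0,\Theta Y(T))=\int_{t_0}^T(W,L\Theta Y)\,dt=\int_{t_0}^T(W,\Theta F)\,dt+\int(\tilde F,Y)\,dt,$$
where
$$\tilde F(t')=\int_{t_0}^TK(t,t')^*W(t)\,dt.$$
The first term is $O(\tau^{-k})$ by (16).

For the second term, note that $\tilde F\in C_0^\infty(M)^2$. By (15), $[\tilde F]_k\le C_k$ independently of $T$ and $W_0$. Let $Z$ be the advanced solution of $LZ=\tilde F$. Lemma 8, with $t_1=T+2$, bounds all time derivatives of $Z$ on $t\ge t_0$, again independently of $T$ and $W_0$. Moving $L$ onto $Y$ and then integrating by parts $k$ times, we get
$$\int(\tilde F,Y)\,dt=\int(Z,F)\,dt=\int e^{-i\tau t}(Z,F_0)\,dt=O(\tau^{-k}).$$
This proves (17).

**Step 3: the limit $T\to\infty$.** Keep $f$ fixed. Let $e_\infty$ be the norm limit of $e_t$ as $t\to\infty$, and write $q=e_\infty(\cdot,B\cdot)$. By (13) and property (i) of §4,
$$\Lambda^-_{\rm out}(G_\lambda f)=\lim_{T\to\infty}\ell^-[e_\infty](Y(T)).$$
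At late times $iq(\cdot,\dot Y)=e_t(\cdot,Y)$. Therefore $iB\dot Y-Y\to0$ in $\mathcal E$.

Fix $\delta>0$. Put $\Pi=1_{(-\infty,-\delta]}(B)$ and $y=\Pi Y$. On the range of $\Pi$, the operator $H=B^{-1}$ is bounded, self-adjoint and negative, and $i\dot y-Hy\to0$. By Duhamel's formula,
$$y(T+r)-e^{-irH}y(T)\to0\quad\text{in }C^1([-1,1]_r;\mathcal E).$$
The convolution kernel of $\Theta$ is a distribution of order one supported in $(-1,1)$. Hence
$$\Pi\,\Theta Y(T)=\theta(H)y(T)+o(1).$$
Since $\theta(H)\ge\frac12$, at time $T$ we have
$$e_\infty(y,|B|y)\le-2q(y,\theta(H)y)=-2q(y,\Theta Y)+o(1).$$

The spectral interval $(-\delta,0]$ contributes at most $\delta\,e_\infty(Y)$ to $\ell^-[e_\infty](Y)$. So (16) and (17) give
$$\Lambda^-_{\rm out}(G_\lambda f)\le C\delta\tau^2+C_k\tau^{1-k},$$
with constants independent of $\delta$. Letting $\delta\to0$, we obtain $\Lambda^-_{\rm out}(G_\lambda f)=O(\tau^{-\infty})$, uniformly in $\xi$.

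Because $\partial_t$ is future timelike, every covector in $\mathcal N^+$ has a conic neighbourhood in which $\zeta=(-\tau,\xi)$ satisfies $\tau\ge c|\zeta|$. This proves the condition of Lemma 7 for $\Lambda^-_{\rm out}$.

Complex conjugation preserves $e^{\rm out}_\lambda$ and reverses the sign of $q$. Hence $\Lambda^+_{\rm out}(\bar\Phi)=\Lambda^-_{\rm out}(\Phi)$, which gives the condition for $\Lambda^+_{\rm out}$. The out state is therefore Hadamard. ∎

## 6. Proof of Theorem 4

We take
$$g=dt^2-(1+\alpha(t))^{-1}dx_1^2-(1+\alpha(t))\,dx_2^2-dx_3^2,$$
where $\alpha$ is smooth, vanishes for $t\le0$, and satisfies $|\alpha|\le\frac12$ and $\alpha^{(l)}\in L^1$ for $0\le l\le k$. Then (H$_k$) holds for every $J$.

**Step 1: a single mode.** The function $v(t)e^{inx_1}$ is a solution if and only if
$$\ddot v+(\omega^2+n^2\alpha)v=0,\qquad\omega^2=n^2+m^2.$$
Define $a=(a_+,a_-)$ by
$$v=\frac{a_+e^{-i\omega t}+a_-e^{i\omega t}}{\sqrt{2\omega}},\qquad\dot v=-i\omega\,\frac{a_+e^{-i\omega t}-a_-e^{i\omega t}}{\sqrt{2\omega}}.$$
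Then
$$\dot a=\frac{in^2\alpha}{2\omega}\begin{pmatrix}-1&-e^{2i\omega t}\\e^{-2i\omega t}&1\end{pmatrix}a.\tag{18}$$
The coefficient matrix has norm at most $n|\alpha|$.

Let $\mathsf T\in SU(1,1)$ be the transfer matrix from $0$ to $\infty$, and put $r=r_n[\alpha]=\log\|\mathsf T\|$. Then
$$|\mathsf T_{21}|=\sinh r,\qquad r_n[\alpha]\le n\|\alpha\|_{L^1}.$$
The quantity $\log\|\mathsf T\|$ is subadditive under products and invariant under inversion.

Different Fourier modes are orthogonal for $q$ and for all the energies, and hence for $\mu_\lambda$. Use the coordinates $a(0)$ and divide all forms by the volume of the torus. Then
$$q=\operatorname{diag}(1,-1),\qquad\ell[e^{\rm in}]=1,\qquad\ell[e^{\rm out}]=\mathsf T^*\mathsf T=e^{2rX},$$
where $X$ is Hermitian and off-diagonal, with $X^2=1$.

Theorem 3(a) gives $\mu_\lambda=(\cosh r)\,e^{rX}$. Since $X$ anticommutes with $q$, we have $|R_\lambda|=1/\cosh r$, and so $\ell[\mu_\lambda]=e^{rX}$. For the mode $\Phi_n$ with $a(0)=(1,0)$, it follows that
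$$\ell^-[\mu_\lambda](\Phi_n)=\sinh^2(r/2),\qquad\Lambda^-_{\rm in}(\Phi_n)=0.$$

The in state is Hadamard, because it is the flat vacuum for $t<0$. If the projector state is also Hadamard, the difference of the two states has a smooth kernel. Its value on $\Phi_n$ then decays rapidly. Thus
$$\text{projector state Hadamard}\ \Longrightarrow\ r_n[\alpha]=O(n^{-\infty}).\tag{19}$$

**Step 2: compactly supported perturbations.** If $\alpha$ has compact support, then $r_n[\alpha]=O(n^{-\infty})$, uniformly for bounded $m$. This is the usual WKB estimate, which we recall. For large $n$ put
$$\Omega_0^2=\omega^2+n^2\alpha,\qquad\Omega_{l+1}^2=\Omega_0^2+\Omega_l^{1/2}(\Omega_l^{-1/2})''.$$
By induction, $\Omega_{l+1}^2-\Omega_l^2=O(n^{-2l})$ with all derivatives, and $\Omega_l=\omega$ outside $\operatorname{supp}\alpha$.

The functions $\Omega_l^{-1/2}\exp(\mp i\int\Omega_l)$ do not mix frequencies. They solve the mode equation with $\Omega_0^2$ changed by $\Omega_l^2-\Omega_{l+1}^2$. Variation of constants gives the estimate.

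**Step 3: the construction.** Fix $\chi\in C_0^\infty((1,2))$ with $\chi\ge0$ and $\int\chi=1$. For integers with $n_1$ large and $n_{j+1}\ge10n_j$, set
$$\alpha=\sum_j\alpha_j,\qquad\alpha_j=n_j^{-k-1}\psi_j(t)\cos(2\omega_jt),\qquad\omega_j^2=n_j^2+m_0^2.$$
For the two parts of the theorem we take
$$\text{(a)}\quad\psi_j(t)=\chi(t-j),\qquad\qquad\text{(b)}\quad\psi_j(t)=\frac1{D_jt}\,\chi\Big(\frac{\log t}{D_j}\Big),\quad D_j=e^{n_j}.$$
In both cases the supports are disjoint, ordered and tend to infinity. Also $\int\psi_j=1$, and $\|\psi_j\|_\infty+\|\psi_j^{(l)}\|_{L^1}\le C_l$. So $\alpha$ has the properties required at the start of this section.

In case (b), on $\operatorname{supp}\psi_j$ we have $n_j\le\log\log t$ and $D_j\ge\frac12\log t$. Hence, for every $l$ and large $t$,
$$|\alpha^{(l)}(t)|\le C_l\,\frac{(\log\log t)^l}{t\log t}.$$
This is the decay asserted in the theorem.

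By Step 2 we can choose the $n_j$ inductively so large that
$$r_{n_j}\Big[\sum_{i<j}\alpha_i\Big]\le\frac{n_j^{-k}}{20}\qquad\text{for all }m\le j.$$
The later terms satisfy
$$r_{n_j}\Big[\sum_{i>j}\alpha_i\Big]\le n_j\sum_{i>j}n_i^{-k-1}\le\frac{n_j^{-k}}{20}.$$
For $\alpha_j$ alone and $n=n_j$, the Dyson series of (18) gives
$$|\mathsf T_{21}|=\frac{n_j^{1-k}}{2\omega}\Big|\int\psi_j(t)\cos(2\omega_jt)\,e^{-2i\omega t}\,dt\Big|+O(n_j^{-2k}).$$
The integral equals $\frac12\int\psi_je^{2i(\omega_j-\omega)t}dt+O(n_j^{-1})$.

In case (a), for any fixed $m$, its modulus tends to $\frac12$, because $\omega_j-\omega\to0$ and $\operatorname{supp}\psi_j$ has length at most one. In case (b), the same holds for $m=m_0$, because then $\omega=\omega_j$. For these masses, therefore,
$$r_{n_j}[\alpha_j]=\big(\tfrac14+o(1)\big)n_j^{-k}.$$

Subadditivity gives $r_{n_j}[\alpha]\ge n_j^{-k}/10$ for all large $j$. By (19), the projector state is not Hadamard. ∎
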